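\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Card}{Card}

\newtheorem{theorem}{THEOREM}
\newtheorem{lem}{LEMMA}
\newtheorem{prob}{PROBLEM}
\newtheorem{rem}{REMARK}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Borel complexity of the set of normal vectors]{A short proof that the set of vectors normal for a recurrence sequence is $\bP_3^0$-complete}
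\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaneko and Mance proved that, for a class of integer linear recurrences, the initial values which generate a sequence uniformly distributed modulo one form a $\bP_3^0$-complete set. We give a short proof of their theorem. The reduction is a single series, whose coefficients are random except on prescribed intervals, where they come from rounding to the nearest integer. No arithmetic property of the recurrence is used, and the argument applies to every lacunary sequence of linear forms. In particular, the set of $\xi$ for which $(\xi\alpha^n)_{n\ge0}$ is uniformly distributed modulo one is $\bP_3^0$-complete for every real $\alpha$ with $|\alpha|>1$, which answers a question of Kaneko and Mance.
\end{abstract}

\maketitle

\section{Introduction}

Ki and Linton \cite{KL}, answering a question of Kechris, proved that the numbers normal in a given integer base form a $\bP_3^0$-complete set. The same is now known for absolutely normal numbers \cite{BHS}, for normality with respect to continued fractions and $\beta$-expansions \cite{AJKM}, and for distribution normality with respect to Cantor series \cite{AJM}. In each of these settings there is a digit expansion to work with. This paper concerns a notion of normality which is defined without digits.

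We write $\N=\{1,2,\ldots\}$. For $x\in\R$, let $e(x)$ be the number in $[-1/2,1/2)$ congruent to $x$ modulo one, and let $\|x\|:=|e(x)|$. For $h\in\Z$, put $\chi_h(x):=\exp(2\pi\sqrt{-1}\,hx)$.

\subsection{Exponential sequences modulo one}
A real sequence $(x_n)_{n\ge0}$ is \emph{uniformly distributed modulo one} (u.d.) if, for each interval $I\subseteq[-1/2,1/2)$, the set of $n$ with $e(x_n)\in I$ has density equal to the length of $I$. By Weyl's criterion \cite{Weyl}, this holds if and only if
\begin{equation}\label{eqn:weyl}
\lim_{N\to\infty}\frac1N\sum_{n<N}\chi_h(x_n)=0\quad\text{for every }h\in\Z\setminus\{0\}.
\end{equation}
For real $\alpha$ with $|\alpha|>1$, let $\NN(\alpha)$ be the set of $\xi\in\R$ such that $(\xi\alpha^n)_{n\ge0}$ is u.d. Kaneko and Mance \cite{KM} showed that $\NN(\alpha)$ is $\bP_3^0$-complete when $|\alpha|$ is a Pisot number. This is a special case of their theorem on recurrence sequences, stated below as Theorem~\ref{theo:rec}. Their proof first finds one normal vector, using Koksma's metric theorem and a lower bound for multi-recurrences. It then expands this vector in a numeration system attached to the recurrence, and estimates the distribution produced by concatenating pieces of the expansion with blocks of zeros.

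Our proof needs neither a numeration system nor a normal vector to start from. For $\NN(\alpha)$ it runs as follows. We build $\xi=\sum_n z_n\alpha^{-n}$ with \emph{real} coefficients $z_n$. Since $z_n$ enters $\xi\alpha^n$ with coefficient exactly $1$, it can be used either to randomize $\xi\alpha^n$ modulo one or to move it close to an integer. We do the second on a set of indices which encodes the input of the reduction, and the first everywhere else. Only a few such sets can be distinguished below a given index, so one random choice serves all inputs at once.

Several ingredients are borrowed. The model set $\CC_3$, the truncation $\beta'$, and the plan of spoiling a proportion of about $1/\beta'(j)$ of the $j$-th stage are taken from \cite{AJKM,KM}. Steering $\xi\alpha^n$ by successive roundings is the method of Tijdeman \cite{Tij}. \"Ozcan \cite{Oz} applies it to every $r$-th term in order to destroy uniform distribution, as we do in Lemma~\ref{lem:out}; non-uniformly distributed multiples of lacunary sequences were already studied by Erd\H{o}s and Taylor \cite{ET}. The second moment argument along squares is Weyl's \cite{Weyl}, and measure estimates are used to build reductions in \cite{BHS}. What we add is the series \eqref{eqn:digits}--\eqref{eqn:series}, in which the random and the rounded coefficients can be analyzed separately, and the simultaneous choice in Lemma~\ref{lem:random}.

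\subsection{Borel hierarchy}
A subset of a Polish space is $\bP_3^0$ if it is a countable intersection of $F_\sigma$ sets, and $\bS_3^0$ if its complement is $\bP_3^0$. As in \cite{KM}, we call it \emph{$\bP_3^0$-complete} if it is $\bP_3^0$ but not $\bS_3^0$. Give $\CC:=\N^{\N}$ the product topology. The only nontrivial fact we need from descriptive set theory is that
\[
\CC_3:=\Big\{\beta\in\CC\ \Big|\ \lim_{j\to\infty}\beta(j)=\infty\Big\}
\]
is $\bP_3^0$-complete \cite[Section 23.A]{Kechris}. Continuous preimages of $\bS_3^0$ sets are $\bS_3^0$. Hence a $\bP_3^0$ set $B\subseteq X$ is $\bP_3^0$-complete as soon as there is a \emph{reduction} of $\CC_3$ to $B$, that is, a continuous map $F:\CC\to X$ with $F^{-1}(B)=\CC_3$.

\section{Main results}

We keep the setting of \cite{KM}. Let $k\ge0$ be an integer. Let $P(X)\in\Z[X]$ be monic and nonconstant, with $P(0)\ne0$, with no multiple root, and with no root of modulus one. Denote by $\alpha_1,\ldots,\alpha_p$ its roots of modulus greater than one. We have $p\ge1$, because the moduli of all the roots have product $|P(0)|\ge1$.

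Let $\Xi_k$ be the set of tuples $\bg=(g_1,\ldots,g_p)$ of complex polynomials of degree at most $k$ such that $g_\ell=\ov{g_j}$ (coefficientwise) whenever $\alpha_\ell=\ov{\alpha_j}$. In particular, $g_j$ is real if $\alpha_j$ is. This is a finite-dimensional real vector space, and it carries the Euclidean topology. Each $\bg\in\Xi_k$ gives a real recurrence sequence
\[
x_n(\bg):=\sum_{j=1}^p g_j(n)\alpha_j^n
\]
with companion polynomial $P(X)^{k+1}$. The set of \emph{normal vectors} is
\[
\NN_{P,k}:=\{\bg\in\Xi_k\mid (x_n(\bg))_{n\ge0}\text{ is u.d.}\}.
\]

\begin{theorem}[{Kaneko and Mance \cite[Theorem 1]{KM}}]\label{theo:rec}
For all $P$ and $k$ as above, $\NN_{P,k}$ is a $\bP_3^0$-complete subset of $\Xi_k$.
\end{theorem}

The proof uses only the exponential growth of the powers of one root. We therefore carry it out in the following form, where $\ip{\cdot}{\cdot}$ and $|\cdot|$ are the Euclidean inner product and norm.

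\begin{theorem}\label{theo:lac}
Let $s\ge1$ and $q>1$, and let $\bv=(v_n)_{n\ge0}$ be a sequence of nonzero vectors in $\R^s$ with $|v_{n+1}|\ge q|v_n|$ for all $n$. Then there is a reduction of $\CC_3$ to
\[
\NN_{\bv}:=\{t\in\R^s\mid(\ip{v_n}{t})_{n\ge0}\text{ is u.d.}\},
\]
and $\NN_{\bv}$ is $\bP_3^0$-complete.
\end{theorem}

Theorem~\ref{theo:lac} also settles two of the problems posed in \cite{KM}.

\begin{ex}
Taking $v_n=\alpha^n$, we find that $\NN(\alpha)$ is $\bP_3^0$-complete for every real $\alpha$ with $|\alpha|>1$, for instance for $\alpha=3/2$ or $\alpha=4+\sqrt2$. This is \cite[Problem 1]{KM}.
\end{ex}

\begin{ex}
Let $\alpha_1,\ldots,\alpha_s$ be any real numbers of modulus greater than one. Taking $v_n=(\alpha_1^n,\ldots,\alpha_s^n)$ and $q=\min_j|\alpha_j|$, we find that the set of $(\xi_1,\ldots,\xi_s)\in\R^s$ for which $(\xi_1\alpha_1^n+\cdots+\xi_s\alpha_s^n)_{n\ge0}$ is u.d.\ is $\bP_3^0$-complete. This contains \cite[Problem 3]{KM}.
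\end{ex}

\begin{rem}\label{rem:upper}
If $x_0,x_1,\ldots$ are continuous real functions on a Polish space, then by \eqref{eqn:weyl} the set of $y$ for which $(x_n(y))_{n\ge0}$ is u.d.\ equals
\[
\bigcap_{h\ne0}\ \bigcap_{m\ge1}\ \bigcup_{M\ge1}\ \bigcap_{N\ge M}\Big\{y\ \Big|\ \Big|\sum_{n<N}\chi_h(x_n(y))\Big|\le \frac Nm\Big\}.
\]
The innermost sets are closed. So $\NN_{P,k}$ and $\NN_{\bv}$ are $\bP_3^0$, and it remains to construct the reductions.
\end{rem}

\section{Preliminaries}

Fix $\bv$ and $q$ as in Theorem~\ref{theo:lac}. Put $\epsilon_L:=\sum_{i\ge L}q^{-i}$ for $L\in\N$. Since $\epsilon_L$ decays exponentially, we can fix $r\in\N$ with
\begin{equation}\label{eqn:r}
2\epsilon_r<1/r.
\end{equation}

\subsection{Coding $\beta$ by a set of indices}
For $\beta\in\CC$ and $j\in\N$, let $\beta'(j):=\min\{j,\beta(j)\}$ and
\[
N_j:=(j!)^3,\qquad J_j:=\Z\cap\Big[N_j,\ N_j+\frac{N_j}{\beta'(j)}\Big),\qquad A=A(\beta):=\bigcup_{j\ge1}J_j.
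\]

\begin{lem}\label{lem:A}
\begin{enumerate}
\item For each $N\in\N$, the set $A(\beta)\cap[0,N)$ depends on only finitely many coordinates of $\beta$, and it takes at most $N^{1/3}$ values as $\beta$ ranges over $\CC$.
\item If $\beta\in\CC_3$, then $A(\beta)$ has density zero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N_j\le N<N_{j+1}$. The set $A\cap[0,N)$ is determined by $(\beta'(1),\ldots,\beta'(j))$, for which there are $j!\le N^{1/3}$ possibilities. This proves (1). If $j\ge2$, then $J_1,\ldots,J_{j-1}$ lie in $[0,2N_{j-1})$, and so
\[
\frac{\Card(A\cap[0,N))}{N}\le\frac{2N_{j-1}+N_j/\beta'(j)}{N_j}=\frac2{j^3}+\frac1{\beta'(j)}.
\]
The right side tends to $0$ when $\beta\in\CC_3$.
\end{proof}

\subsection{Construction of the series}
Put $w_n:=v_n/|v_n|^2$, so that
\begin{equation}\label{eqn:dual}
\ip{v_n}{w_n}=1,\qquad|\ip{v_n}{w_{n+i}}|\le q^{-i},\qquad|w_n|\le q^{-n}|w_0|\qquad(n,i\ge0).
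\end{equation}
Given $\beta\in\CC$ and $\omega=(\omega_n)_{n\ge0}$ with $\omega_n\in[0,1)$, define $t_0:=0$ and $t_{n+1}:=t_n+z_nw_n$, where
\begin{equation}\label{eqn:digits}
z_n:=\begin{cases}
\omega_n&\text{if }n\notin A,\\
-e(\ip{v_n}{t_n})&\text{if }n\in A\text{ and }r\mid n,\\
0&\text{if }n\in A\text{ and }r\nmid n.
\end{cases}
\end{equation}
By induction, $t_n$ is determined by $A\cap[0,n)$ and $\omega_0,\ldots,\omega_{n-1}$, and it is a Borel function of the latter. Set
\begin{equation}\label{eqn:series}
F_\omega(\beta):=\lim_{n\to\infty}t_n=\sum_{n\ge0}z_nw_n.
\end{equation}
As $|z_n|\le1$, the convergence is uniform in $\beta$ by \eqref{eqn:dual}. For fixed $\omega$, each $t_n$ is a locally constant function of $\beta$ by Lemma~\ref{lem:A}\,(1). Hence $F_\omega:\CC\to\R^s$ is continuous. Moreover, \eqref{eqn:dual} gives
\begin{equation}\label{eqn:tail}
|\ip{v_n}{F_\omega(\beta)}-\ip{v_n}{t_{n+L}}|\le\epsilon_L\qquad(n\ge0,\ L\ge1).
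\end{equation}

\section{Cancellation at the free indices}

Call an index $n\ge0$ \emph{$L$-free} if none of $n,n+1,\ldots,n+L-1$ lies in $A(\beta)$. For integers $h\ne0$ and $L\ge1$, put
\[
Y_n:=\begin{cases}\chi_h(\ip{v_n}{t_{n+L}})&\text{if $n$ is $L$-free},\\0&\text{otherwise},\end{cases}
\qquad S_N(\beta):=\sum_{n<N}Y_n.
\]
These quantities also depend on $h$, $L$ and $\omega$.

\begin{lem}\label{lem:random}
There exists $\omega$ such that $S_N(\beta)=o(N)$ as $N\to\infty$, for all $\beta\in\CC$, $h\ne0$ and $L\ge1$.
\end{lem}

\begin{proof}
Let the $\omega_n$ be independent and uniform on $[0,1)$. There are countably many pairs $(h,L)$. So it suffices to fix one pair and show that, almost surely, the conclusion holds for all $\beta$.

First fix $\beta$. If $n$ is $L$-free, then
\[
\ip{v_n}{t_{n+L}}=\omega_n+\ip{v_n}{t_n}+\sum_{i=1}^{L-1}\omega_{n+i}\ip{v_n}{w_{n+i}}.
\]
Thus every $Y_n$ is $\chi_h(\omega_n)$ times a function which does not involve $\omega_n$. If $m\le n-L$, then $Y_m$ does not involve $\omega_n$ either, and integrating over $\omega_n$ first gives $\E(Y_n\ov{Y_m})=0$. Therefore only pairs with $|n-m|<L$ contribute to $\E|S_N(\beta)|^2$, and
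\[
\E|S_N(\beta)|^2\le2LN.
\]

Now $S_N(\beta)$ depends on $\beta$ only through $A(\beta)\cap[0,N+L)$. By Lemma~\ref{lem:A}\,(1), there are at most $(N+L)^{1/3}$ distinct random variables among the $S_N(\beta)$, $\beta\in\CC$. Bounding the maximum by the sum, we get
\[
\E\max_{\beta\in\CC}\Big|\frac{S_N(\beta)}N\Big|^2\le\frac{2L(N+L)^{1/3}}{N}.
\]
For $N=M^2$ the right side is $O(M^{-4/3})$, which is summable in $M$. Hence, almost surely, $\sum_M\max_\beta|S_{M^2}(\beta)/M^2|^2$ converges, and its terms tend to $0$. This suffices, since $|S_N(\beta)-S_{M^2}(\beta)|\le2M$ for $M^2\le N<(M+1)^2$.
\end{proof}

\section{Completion of the proofs}

Fix $\omega$ as in Lemma~\ref{lem:random}, and write $F:=F_\omega$. We know that $F$ is continuous. In view of Remark~\ref{rem:upper}, Theorem~\ref{theo:lac} follows from the next two lemmas.

\begin{lem}\label{lem:in}
If $\beta\in\CC_3$, then $F(\beta)\in\NN_{\bv}$.
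\end{lem}

\begin{lem}\label{lem:out}
If $\beta\in\CC\setminus\CC_3$, then $F(\beta)\notin\NN_{\bv}$.
\end{lem}

In both proofs we abbreviate $x_n:=\ip{v_n}{F(\beta)}$.

\begin{proof}[Proof of Lemma~\ref{lem:in}]
Let $h\ne0$ and $L\ge1$. The indices which are not $L$-free lie in $L$ translates of $A$, so they have density zero by Lemma~\ref{lem:A}\,(2). At every other index, \eqref{eqn:tail} gives $|\chi_h(x_n)-Y_n|\le2\pi|h|\epsilon_L$. Since $S_N(\beta)=o(N)$, we obtain
\[
\limsup_{N\to\infty}\Big|\frac1N\sum_{n<N}\chi_h(x_n)\Big|\le2\pi|h|\epsilon_L.
\]
The left side does not depend on $L$. Letting $L\to\infty$ yields \eqref{eqn:weyl}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:out}]
There is an $M\in\N$ such that $\beta'(j)=M$ for infinitely many $j\ge r$. For such $j$, both $M$ and $r$ divide $j!$. Hence $J_j$ is a disjoint union of $N_j/(Mr)$ blocks $\{n,\ldots,n+r-1\}$ with $r\mid n$. On each block, \eqref{eqn:digits} gives $\ip{v_n}{t_{n+1}}\in\Z$ and $t_{n+r}=t_{n+1}$, so that $\|x_n\|\le\epsilon_r$ by \eqref{eqn:tail}. With $\lambda(N):=\Card\{0\le n<N\mid\|x_n\|\le\epsilon_r\}$, we therefore have
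\[
\lambda\Big(N_j+\frac{N_j}M\Big)-\lambda(N_j)\ge\frac1r\cdot\frac{N_j}M
\]
for infinitely many $j$. If $(x_n)_{n\ge0}$ were u.d., then $\lambda(N)=2\epsilon_rN+o(N)$, and the left side would be $2\epsilon_rN_j/M+o(N_j)$. This contradicts \eqref{eqn:r}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:rec}]
Put $v_n:=\ov{\alpha_1}^{\,n}$ and $q:=|\alpha_1|$. If $\alpha_1$ is real, we regard $v_n$ as an element of $\R$ and define $\kappa:\R\to\Xi_k$ by $\kappa(t):=(t,0,\ldots,0)$. Otherwise we number the roots so that $\alpha_2=\ov{\alpha_1}$, regard $v_n$ as an element of $\C=\R^2$, and define $\kappa:\C\to\Xi_k$ by $\kappa(t):=(t/2,\ov t/2,0,\ldots,0)$. The entries here are constant polynomials. In both cases $\kappa$ is continuous and
\[
x_n(\kappa(t))=\mathrm{Re}(\alpha_1^nt)=\ip{v_n}{t},
\]
so $\kappa^{-1}(\NN_{P,k})=\NN_{\bv}$. Composing the reduction of Theorem~\ref{theo:lac} with $\kappa$ gives a reduction of $\CC_3$ to $\NN_{P,k}$. By Remark~\ref{rem:upper}, $\NN_{P,k}$ is $\bP_3^0$-complete.
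\end{proof}

\section{Open problems}

Problems 2, 4 and 5 of \cite{KM} involve several bases at once, and we have not addressed them. For a single sequence, the growth condition in Theorem~\ref{theo:lac} cannot simply be dropped: for $v_n=n+1$, the set $\NN_{\bv}$ consists of the irrational numbers and is $G_\delta$. Our argument does not reach the intermediate range, since \eqref{eqn:r} and \eqref{eqn:tail} rely on lacunarity.

\begin{prob}
Let $0<\gamma<1$ and $v_n=\exp(n^\gamma)$. Is $\NN_{\bv}$ a $\bP_3^0$-complete subset of $\R$?
\end{prob}

\end{document}
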